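\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\begin{document}

\title{Shadows of rotating Einstein-Maxwell-dilaton black holes in a plasma beyond the Newman-Janis metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shadows in a cold plasma of rotating charged black holes that solve the Einstein-Maxwell-dilaton field equations with an arbitrary coupling $\lambda$. We obtain the metric to second order in the spin for any subextremal charge, and to fourth order in the charge for any subextremal spin. In both regimes we derive the contour of the shadow, and in the first one the plasma need not be separable. We prove that the slowly rotating charged black holes have a Carter constant for light only if $\lambda^2=0$ or $3$. The obstruction first appears at sixth order in the charge, and it shifts the shadow along the projected spin axis. We also find that the Newman-Janis metric used in earlier work gives an incorrect horizontal displacement already at first order in the spin, with a relative discrepancy that is unbounded for $\lambda>1$.
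\end{abstract}

\section{Introduction}

The images of M87* and Sgr A* obtained by the Event Horizon Telescope \cite{eht} have made the shadow of a black hole \cite{bardeen} a tool for testing gravity in strong fields. Such a test needs the rotating solution of the theory under study and a description of the light rays around it. Nearly all analytical treatments, reviewed in Ref.~\cite{review}, rest on the separation of the Hamilton-Jacobi equation by means of a Carter constant \cite{carter}.

In Einstein-Maxwell-dilaton (EMD) gravity, a scalar field couples to electromagnetism with a strength $\lambda$. The static black holes are known for every $\lambda$ \cite{static}, and so are their shadows \cite{heydari}. Exact rotating solutions are available for $\lambda=0$ (Kerr-Newman) and $\lambda=\sqrt3$ (Kaluza-Klein) \cite{frolov,hh}; the shadow of the latter was found in Ref.~\cite{amarilla}. These are also the two couplings for which the stationary equations have a symmetric target space \cite{ggk}. For other couplings, there is a solution linear in the spin \cite{hh,shiraishi}, and a weakly charged one whose metric is known to second order in the charge \cite{casadio}. The full solutions have recently been constructed numerically \cite{herdeiro}, but no analytical form is known.

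A plasma around the black hole makes the shadow depend on the frequency. The contour can be obtained in closed form when both the metric and the electron density satisfy separability conditions \cite{pt,bezdekova}. Existing perturbative treatments include nonseparable profiles around a Kerr black hole \cite{huang} and separable ones in Kerr-like spacetimes \cite{kerrlike}. Bad\'ia and Eiroa \cite{be} found the shadow for arbitrary $\lambda$ by using a separable plasma and the metric produced by the modified Newman-Janis algorithm \cite{azreg}. As they point out, that metric requires matter that is not part of the theory.

In this work, we find the shadows of black holes that solve the EMD equations themselves. To our knowledge, the two metrics needed for this are new: each goes one nontrivial order beyond the known approximation. The paper is organized as follows. In Sec.~\ref{sec:emd} we construct the solutions. In Sec.~\ref{sec:plasma} we decide when the equation for light rays separates, and we derive the contours. In Sec.~\ref{sec:obs} we calculate the observables and compare them with those of the Newman-Janis metric. We discuss the results in Sec.~\ref{sec:disc}. We use units with $G=c=1$, and a prime denotes $\partial_r$.

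\section{Einstein-Maxwell-dilaton gravity}\label{sec:emd}

The theory has the action
\begin{equation}\label{action}
\int d^4x\sqrt{-g}\left(R-2(\nabla\phi)^2-e^{-2\lambda\phi}F_{\mu\nu}F^{\mu\nu}\right),\qquad F=dA,\quad \lambda\geq0 .
\end{equation}
We consider electrically charged, asymptotically flat black holes, and we write
\begin{equation}
\epsilon=\frac1{1+\lambda^2},\qquad n=\frac{2\lambda^2}{1+\lambda^2}=2(1-\epsilon).
\end{equation}

\subsection{Static solution}

The static black hole \cite{static} is
\begin{gather}
ds^2=-f\,dt^2+\frac{dr^2}{f}+h\,(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad A_t=-\frac Qr,\nonumber\\
f=\left(1-\frac{r_1}r\right)\left(1-\frac{r_2}r\right)^{1-n},\qquad h=r^2\left(1-\frac{r_2}r\right)^{n},\qquad
\phi_s=\lambda\epsilon\ln\left(1-\frac{r_2}r\right).
\end{gather}
We take $0<r_2<r_1$, so that the hole is charged and has a nondegenerate horizon at $r_1$. With $m=(r_1+r_2)/2$, $k=(r_1-r_2)/2$ and $q^2=r_1r_2$, the mass and the charge are given by $M=k+\epsilon r_2$ and $Q^2=\epsilon q^2$. We also define
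\begin{gather}
\Delta=fh=(r-r_1)(r-r_2),\qquad x=\frac{r-m}{k},\qquad y=\frac{\Delta}{h^2},\nonumber\\
\kappa=m-\frac{q^2}{r}=k+\frac{r_2(r-r_1)}{r},\qquad W=4M+2m-\frac{4Q^2}{r}.
\end{gather}
These functions satisfy
\begin{gather}
\frac{\Delta f'}{2f}=M-\frac{Q^2}{r}=\epsilon\kappa+(1-\epsilon)k,\qquad \kappa+\frac\Delta r=\frac{\Delta'}{2},\qquad \kappa^2-\frac{q^2\Delta}{r^2}=k^2,\nonumber\\
h^2y'=W-2r=4\left(M-\frac{Q^2}r\right)-\Delta',\qquad h^2(\Delta y')'=(W-2r)^2+\frac{4Q^2\Delta}{r^2}-2\Delta .\label{ids}
\end{gather}

\subsection{Slowly rotating black holes}\label{sec:slow}

The stationary and axisymmetric black holes of the theory are circular and admit Weyl coordinates \cite{herdeiro}. In spheroidal coordinates adapted to the horizon, with $\rho^2=\Delta\sin^2\theta$, they take the form
\begin{gather}
ds^2=-e^{2\nu}dt^2+e^{-2\nu}\left[\rho^2(d\varphi-\Omega\,dt)^2+e^{2\gamma}(dr^2+\Delta\,d\theta^2)\right],\label{metric}\\
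A=\Phi\,dt+B\,(d\varphi-\Omega\,dt).\nonumber
\end{gather}
For one-forms in the $(r,\theta)$ plane, let $\langle s,\tilde s\rangle=\Delta s_r\tilde s_r+s_\theta\tilde s_\theta$ and $\operatorname{div}s=\partial_r(\Delta s_r)+\partial_\theta(\sin\theta\,s_\theta)/\sin\theta$. The operator $\mathcal D=\operatorname{div}d$ is then $\partial_r\Delta\partial_r+\nabla_S^2$, where $\nabla^2_S$ is the Laplacian of the unit sphere. We set $\mathcal E=d\Phi-B\,d\Omega$ and
\begin{equation}
t_\Omega=\rho^2e^{-4\nu}d\Omega\otimes d\Omega,\qquad t_E=e^{-2\lambda\phi-2\nu}\mathcal E\otimes\mathcal E,\qquad t_B=\rho^{-2}e^{2\nu-2\lambda\phi}dB\otimes dB,
\end{equation}
with traces taken using $\langle\,,\rangle$. The field equations become
\begin{gather}
\mathcal D\nu=\tfrac12\operatorname{tr}t_\Omega+\operatorname{tr}t_E+\operatorname{tr}t_B,\qquad
\mathcal D\phi=\lambda(\operatorname{tr}t_E-\operatorname{tr}t_B),\qquad
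\operatorname{div}(e^{-2\lambda\phi-2\nu}\mathcal E)=0,\label{even}\\
\begin{aligned}
\operatorname{div}(\rho^{-2}e^{2\nu-2\lambda\phi}dB)&=e^{-2\lambda\phi-2\nu}\langle\mathcal E,d\Omega\rangle,\\
\operatorname{div}(\rho^2e^{-4\nu}d\Omega)&=4e^{-2\lambda\phi-2\nu}\langle\mathcal E,dB\rangle,
\end{aligned}\label{odd}
\end{gather}
together with two constraints,
\begin{equation}\label{constraints}
\frac{\Delta'}2\gamma_\theta+\Delta\cot\theta\,\gamma'=2\Delta T_{r\theta},\qquad
\frac{\Delta'}2\gamma'-\cot\theta\,\gamma_\theta=\Delta T_{rr}-T_{\theta\theta}-\frac{k^2}\Delta .
\end{equation}
Here $T=d\nu\otimes d\nu+d\phi\otimes d\phi-t_\Omega/4-t_E+t_B$. The remaining Einstein equation follows from the Bianchi identity.

We expand in a rotation parameter $a$, as in Hartle's method \cite{hartle}, keeping $r_1$, $r_2$ and $Q$ fixed. The fields $\Omega$ and $B$ are odd in $a$, and the others are even. At first order, Eqs.~\eqref{odd} give the solution of Refs.~\cite{hh,shiraishi}:
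\begin{equation}\label{first}
B=\frac{aQ\sin^2\theta}{r},\qquad \Omega=a\varpi,\qquad \varpi=\int_r^\infty\frac{W}{h^2}\,dr,\qquad J=\frac a3(2M+m).
\end{equation}
At second order we write
\begin{gather}
\nu=\tfrac12\ln f+a^2\left(\tfrac12y\sin^2\theta+v\right),\qquad v=\epsilon u+(1-\epsilon)\sigma,\qquad \phi=\phi_s+a^2\lambda\epsilon(u-\sigma),\nonumber\\
\gamma=a^2\left(\tfrac12y+G\right)\sin^2\theta,\qquad \Phi=-\frac Qr+a^2Q\left(\Theta-\frac yr\sin^2\theta\right).\label{ansatz}
\end{gather}
The unknowns are $G(r)$ and the functions $u$, $\sigma$, $\Theta$. Each of the last three has a monopole and a quadrupole part, for instance $u=u_0(r)+u_2(r)P_2(\cos\theta)$. The terms containing $y$ are split off because they cancel most of the sources. We introduce the combinations
\begin{equation}\label{XZ}
X=r^2\Theta'-2u+\frac{2r^2}{h^2}\sin^2\theta,\qquad Z=\epsilon\kappa u+(1-\epsilon)k\sigma-Q^2\Theta .
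\end{equation}
To this order $e^{-2\lambda\phi-2\nu}\Delta\mathcal E_r=Q(1+a^2X)$, and
\begin{gather}
\operatorname{tr}t_\Omega=\frac{a^2W^2\sin^2\theta}{h^2},\qquad
\operatorname{tr}t_B=\frac{a^2Q^2}{h^2}\left(\frac{\Delta}{r^2}\sin^2\theta+4\cos^2\theta\right),\nonumber\\
\operatorname{tr}t_E=\frac{Q^2}{r^2}\left[1+a^2(2X+2u+y\sin^2\theta)\right].
\end{gather}
Using the identities \eqref{ids}, Eqs.~\eqref{even} reduce to\footnote{For $\lambda=0$ the function $\sigma$ drops out of the fields, and Eq.~\eqref{eqs} just defines it.}
\begin{gather}
\mathcal D\sigma=S\equiv S_\perp\sin^2\theta+S_\parallel\cos^2\theta,\label{eqs}\\
\mathcal Du-\frac{2q^2}{r^2}(X+u)=S-\frac{4q^2}{h^2}\cos^2\theta,\label{equ}\\
\mathcal R\equiv\frac{\Delta}{r^2}X'+\nabla_S^2\Theta-\frac{4y}{r}P_2=0,\label{gauss}
\end{gather}
where
\begin{equation}
S_\perp=\frac{8Mr-2(3-\lambda^2)Q^2}{h^2},\qquad S_\parallel=\frac{8Q^2-2\Delta}{h^2}.
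\end{equation}
The constraints \eqref{constraints} reduce to
\begin{gather}
2Z_\theta=(\Delta G)'\sin\theta\cos\theta,\label{c1}\\
4Z'=(\Delta'G'+S_\perp)\sin^2\theta-4G\cos^2\theta+S_\parallel .\label{c2}
\end{gather}

The quadrupole equations can be solved one after another. Equation \eqref{c1} says that $-6Z_2=(\Delta G)'$, while Eq.~\eqref{c2} gives $-6Z_2'=\Delta'G'+4G+S_\perp$. Eliminating $Z_2$, and projecting Eq.~\eqref{eqs}, we get
\begin{gather}
(\Delta G')'-2G=S_\perp,\label{m1}\\
(\Delta\sigma_2')'-6\sigma_2=\tfrac23(S_\parallel-S_\perp).\label{m2}
\end{gather}
Next, the definitions \eqref{XZ} imply
\begin{equation}\label{zp}
Z'=\epsilon\kappa u'+(1-\epsilon)k\sigma'-\frac{Q^2}{r^2}(X+u)+\frac{2Q^2}{h^2}\sin^2\theta .
\end{equation}
We remove $X+u$ by means of Eqs.~\eqref{eqs} and \eqref{equ}, which leaves
\begin{equation}
Z_2'=\kappa v_2'-\frac n2(\kappa-k)\sigma_2'-\frac12\left[(\Delta v_2')'-6v_2\right]+\frac{S_\parallel-S_\perp}{3}-\frac{8Q^2}{3h^2}.
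\end{equation}
Comparing this with the previous expression for $Z_2'$ and using Eq.~\eqref{m1}, we find that $\Xi=G+3v_2$ obeys
\begin{equation}\label{m3}
\Delta(r\Xi)''-6r\Xi=2\Delta G'-3nr_2(r-r_1)\sigma_2'-4ry .
\end{equation}

The solution of $(\Delta w')'-\ell(\ell+1)w=s$ that is smooth at the horizon and vanishes at infinity is
\begin{equation}
\mathcal I_\ell[s]=-\frac1k\left(\mathcal Q_\ell(x)\int_{r_1}^rP_\ell(x)\,s\,dr+P_\ell(x)\int_r^\infty\mathcal Q_\ell(x)\,s\,dr\right),
\end{equation}
with $P_\ell$ and $\mathcal Q_\ell$ the Legendre functions. For $r\Xi=\Delta\Upsilon'$, Eq.~\eqref{m3} divided by $\Delta$ is the derivative of an $\ell=2$ equation for $\Upsilon$. Therefore
\begin{gather}
G=\mathcal I_1[S_\perp],\qquad \sigma_2=\tfrac23\,\mathcal I_2[S_\parallel-S_\perp],\qquad v_2=\frac13\left(\frac{\Delta\Upsilon'}{r}-G\right),\nonumber\\
\Upsilon=\mathcal I_2\left[2G+\int_r^\infty\left(\frac{3nr_2\sigma_2'}{r-r_2}+\frac{4r}{h^2}\right)dr\right].\label{sol}
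\end{gather}
At large $r$, the functions $G$, $\sigma_2$ and $\Upsilon$ are power series in $1/r$ that begin at $r^{-2}$. A logarithm could only arise at order $r^{-3}$ in $\sigma_2$ or $\Upsilon$. It is absent because, in both sources, the coefficient of $r^{-3}$ is $2m$ times that of $r^{-2}$.

For the monopole, Eq.~\eqref{gauss} at fixed charge gives $X_0=0$, and $\kappa$ solves the homogeneous part of Eq.~\eqref{equ}. With $S_0=(2S_\perp+S_\parallel)/3$,
\begin{equation}\label{mono}
\sigma_0=-\int_r^\infty\frac{dr}{\Delta}\int_{r_1}^{r}S_0\,dr,\qquad
u_0=-\kappa\int_r^\infty\frac{dr}{\Delta\kappa^2}\int_{r_1}^{r}\kappa\left(S_0-\frac{4q^2}{3h^2}\right)dr .
\end{equation}
The function $\Theta_0$ follows by integrating $X_0=0$. The mass of the rotating black hole is $M-a^2\lim_{r\to\infty}rv_0$.

We still have to check that all the equations hold. We define $u_2$ from $v_2$ and $\sigma_2$, $\Theta_2$ by Eq.~\eqref{c1}, and $X_2$ by Eq.~\eqref{equ}. Reading the derivation of Eq.~\eqref{m3} backwards gives Eq.~\eqref{zp}, so this $X_2$ agrees with Eq.~\eqref{XZ}. Differentiating Eq.~\eqref{zp} and using Eqs.~\eqref{eqs}, \eqref{equ} and \eqref{ids}, we obtain
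\begin{align}
\mathcal DZ&=\left(M-\frac{Q^2}r\right)S+Q^2\left(2y'\sin^2\theta-\frac{4\kappa}{h^2}\cos^2\theta-\frac{4y}rP_2-\mathcal R\right)\nonumber\\
&=\tfrac14\left[(\Delta S_\perp)'+\Delta'S_\perp\right]\sin^2\theta+\tfrac14(\Delta S_\parallel)'-Q^2\mathcal R .\label{check}
\end{align}
On the other hand, $Z_2=-(\Delta G)'/6$ and Eq.~\eqref{m1} give the quadrupole part of the last line without the term in $\mathcal R$. Hence $\mathcal R=0$. The monopole part of Eq.~\eqref{check} then says that $\Delta$ times the residual of the monopole part of Eq.~\eqref{c2} is constant. This constant is zero, as we see by setting $r=r_1$.

The solution is regular on the axis, where $\gamma=B=0$. On the horizon $\Omega$ is constant. So is $\Phi$, because Eq.~\eqref{gauss} gives $\Theta_2(r_1)=0$, and so is the surface gravity, because $\Xi(r_1)=0$.

Finally, Eqs.~\eqref{sol} and \eqref{mono} give the only regular second order continuation of Eq.~\eqref{first}. To see this, take a multipole $\ell\geq1$ of the difference between two continuations. Then $\sigma$ and $\kappa u-q^2\Theta$ solve the homogeneous Legendre equation, and $\eta=r\kappa\Theta-\Delta u/r$ solves $\Delta\eta''=\ell(\ell+1)\eta$. The solutions that are smooth at the horizon are multiples of $P_\ell(x)$ and $\Delta\,\partial_rP_\ell(x)$, and asymptotic flatness excludes them. Since $\kappa^2-q^2\Delta/r^2\neq0$, it follows that $u=\Theta=\sigma=0$. The monopole is fixed as above, and $\gamma$ is fixed by the constraints and its value on the axis.

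\subsection{Weakly charged black holes}\label{sec:weak}

In this subsection $M$ is the mass of the rotating black hole, and $a_0=J/M$ is arbitrary with $|a_0|<M$. We put $\phi=\lambda\tilde\phi$ and expand at fixed $M$ and $J$:
\begin{equation}
g=g^{(0)}+Q^2g^{(2)}+Q^4g^{(4)}+\dots,\quad A=QA^{(1)}+Q^3A^{(3)}+\dots,\quad \tilde\phi=Q^2\tilde\phi^{(2)}+\dots
\end{equation}
The coupling enters the field equations only through $\lambda^2\nabla_\mu\tilde\phi\nabla_\nu\tilde\phi$ and $e^{-2\lambda^2\tilde\phi}$. The equations for $A^{(1)}$, $g^{(2)}$ and $\tilde\phi^{(2)}$ are therefore independent of $\lambda$. Those for $A^{(3)}$ and $g^{(4)}$ are linear, with operators independent of $\lambda$ and sources of degree one in $\lambda^2$.

It follows that, in coordinates in which the Kerr-Newman and Kaluza-Klein solutions agree at the lower orders,
\begin{equation}\label{interp}
g=\left(1-\frac{\lambda^2}3\right)g_{\rm KN}+\frac{\lambda^2}3\,g_{\rm KK}+O(Q^6)
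\end{equation}
solves the field equations for every $\lambda$, with the same combination for $A$. These weights were used in Ref.~\cite{casadio} for the metric at order $Q^2$. At that order the difference between the two solutions is only a change of coordinates and parameters; at order $Q^4$ it is physical.

The inverse metrics of both exact solutions have the form
\begin{equation}\label{benenti}
Hg^{\mu\nu}p_\mu p_\nu=\hat\Delta p_r^2+p_\theta^2+\frac{p_\varphi^2}{\sin^2\theta}+C\sin^2\theta\,p_t^2-\frac{\mathcal Ap_t^2+2\mathcal Bp_tp_\varphi+Cp_\varphi^2}{\hat\Delta}.
\end{equation}
We shift $r$ so that $\hat\Delta'=2(r-M)$. In terms of $d=(\sqrt{M^2+2Q^2}-M)/2$, the Kaluza-Klein solution \cite{frolov,hh} becomes
\begin{gather}
C=\frac{J^2}{M^2-d^2},\qquad \hat\Delta=r^2-2Mr+C+Q^2-3d^2,\qquad \mathcal B=a_0(2Mr-Q^2+2d^2),\nonumber\\
\mathcal A=(r^2+C-d^2)^2-4d^2(r-d)^2,\qquad H^2=(r^2+C\cos^2\theta-d^2)^2-4d^2(r-d)^2 .\label{kk}
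\end{gather}
Setting $d=0$ in these expressions gives the Kerr-Newman metric. Since $d^2=Q^4/4M^2+O(Q^6)$, the two agree through order $Q^2$, as required. They also share $A^{(1)}$, and we can take $\tilde\phi^{(2)}=-r/[2M(r^2+a_0^2\cos^2\theta)]$ for both. Equation \eqref{interp} then shows that the EMD metric has the form \eqref{benenti}, up to terms of order $Q^6$, with
\begin{gather}
e^2=\frac{\lambda^2Q^4}{12M^2},\qquad C=a_0^2\left(1+\frac{e^2}{M^2}\right),\qquad \hat\Delta=r^2-2Mr+C+Q^2-3e^2,\nonumber\\
\mathcal B=a_0(2Mr-Q^2+2e^2),\qquad \mathcal A=(r^2+C-e^2)^2-4e^2r^2,\label{weak}\\
H^2=(r^2+C\cos^2\theta-e^2)^2-4e^2r^2 .\nonumber
\end{gather}
If $r-M$ is measured in units of the distance between the roots of $\hat\Delta$, both exact solutions have a regular horizon at the same coordinate value. Their combination is therefore regular there to this order.

For comparison, the Newman-Janis metric \cite{azreg,be} has the form \eqref{benenti} with $C=a_0^2$, $\hat\Delta=fh+a_0^2$, $\mathcal A=(h+a_0^2)^2$ and $\mathcal B=a_0h(1-f)$. In the present radial coordinate this gives $\mathcal B=a_0(2Mr-Q^2)+O(Q^6)$. That metric is correct at order $Q^2$, but at order $Q^4$ it misses a term that is linear in the spin.

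\section{Black hole shadow in a plasma environment}\label{sec:plasma}

Light rays in a cold nonmagnetized plasma are the trajectories with $\mathcal H=0$ of the Hamiltonian \cite{pt}
\begin{equation}
\mathcal H=\tfrac12\left(g^{\mu\nu}p_\mu p_\nu+\omega_p^2\right),
\end{equation}
where $\omega_p(r,\theta)$ is the plasma frequency, which we assume to vanish at infinity. We divide the momenta by the conserved frequency $\omega_0$, so that $p_t=-1$, and we write $L=p_\varphi$. A dot denotes the derivative with respect to the parameter $\tau$ of the flow of $H\mathcal H$, with $H=g_{\theta\theta}$. For a distant observer at inclination $\theta_{\rm o}$, the celestial coordinates are \cite{bardeen}
\begin{equation}
\alpha=-\frac{L}{\sin\theta_{\rm o}},\qquad \beta=p_\theta ,
\end{equation}
with $\beta$ increasing towards the north pole.

For the slowly rotating metric, $H=h\,[1+2a^2(G\sin^2\theta-v)]$. We consider plasmas with
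\begin{equation}\label{profile}
\frac{H\omega_p^2}{\omega_0^2}=\Pi(r)+a^2\left[\Pi_0(r)+\Pi_1(r)\sin^2\theta\right].
\end{equation}
The density does not have to be small. The choice $\Pi\propto\sqrt r$, $\Pi_0=\Pi_1=0$ is the analogue of the separable profile of Ref.~\cite{be}. Any purely radial density is also included, in particular the law $\omega_p^2\propto r^{-3/2}$ for infalling dust \cite{shapiro}. In that case
\begin{equation}
\Pi=\frac{h\omega_p^2}{\omega_0^2},\qquad \Pi_0=-2\Pi(v_0+v_2),\qquad \Pi_1=\Pi(2G+3v_2).
\end{equation}

Let $K=p_\theta^2+L^2/\sin^2\theta$. To second order in $a$, the condition $\mathcal H=0$ reads
\begin{equation}\label{hj}
\Delta p_r^2+K=V(r,L)+a^2\,\mathcal U(r)\sin^2\theta,\qquad \mathcal U=U-\Pi_1,
\end{equation}
where
\begin{gather}
V=\frac{(1-a\varpi L)^2}{y}-\Pi-a^2\left[(y+2G)L^2+\frac{4(v_0+v_2)}y+\Pi_0\right],\\
U=-1+\frac{2\Xi}y=-1+\frac{2h^2\Upsilon'}r .\label{U}
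\end{gather}
The function $U$ is smooth at the horizon and is a power series in $1/r$ at infinity. Hamilton's equations give
\begin{equation}\label{kdot}
\dot K=a^2\,\mathcal U\,\frac{d}{d\tau}\sin^2\theta .
\end{equation}

\subsection{Separability}\label{sec:sep}

We first consider light in vacuum. If $U$ is constant, then $K-a^2U\sin^2\theta$ is conserved. Comparison with Eq.~\eqref{kk} shows that this happens for $\lambda=0$, where $U=-1$, and for $\lambda=\sqrt3$, where $U=-r_1/(r_1-r_2)$.

A nonconstant $U$ might still allow separation in other coordinates. To exclude this, we look for a conformal Killing tensor order by order, a method used for other theories in Ref.~\cite{owen}. By a Carter constant we mean a quadratic form in the momenta, $K+aK_1+a^2K_2$, with coefficients independent of $t$ and $\varphi$, that is conserved along null geodesics through order $a^2$.

Reversing $t$ or $\varphi$ has the same effect on the metric as reversing $a$. By averaging over these reflections we can assume that $K_1=c(r,\theta)p_tp_\varphi$ and that $K_2$ is even in $p_t$ and $p_\varphi$. Conservation at first order makes $c$ constant, so we can subtract $K_1$. At second order, Eq.~\eqref{kdot} requires $\dot K_2=\frac23U\dot P_2$ along the null geodesics of the static metric.

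That metric is spherically symmetric, so we can project $K_2$ on the even parity tensor harmonics with $\ell=2$ \cite{rw}. After eliminating $p_r^2$ with the null condition, the most general result is
\begin{equation}
K_2=(c_1+c_2K)P_2+c_3\,\dot r\dot P_2+c_4\ddot P_2,\qquad c_i=c_i(r).
\end{equation}
The unperturbed rays satisfy $\dot r^2=h^2-\Delta K$, $\ddot r=hh'-\Delta'K/2$ and $\dddot P_2=-4K\dot P_2$. The conservation equation is thus
\begin{equation}
(c_1'+c_2'K)\dot rP_2+(c_3+c_4')\dot r\ddot P_2+\left[c_1+c_2K+c_3'\dot r^2+c_3\ddot r-4Kc_4-\tfrac23U\right]\dot P_2=0 .
\end{equation}
At fixed $r$ and $K$, the quantities $P_2$, $\dot P_2$ and $\ddot P_2$ are linearly independent functions of the angular position and direction. Hence $c_1$ and $c_2$ are constant, $c_3=-c_4'$, and
\begin{equation}
\Delta c_4''+\tfrac12\Delta'c_4'-4c_4+c_2=0,\qquad \tfrac23U=c_1-h(hc_4')' .
\end{equation}
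The first equation gives $c_4=c_2/4+c_5(2x^2-1)+c_6\,x\sqrt{x^2-1}$. If $c_6\neq0$, the second one makes $U$ diverge at the horizon. If $c_6=0$ and $c_5\neq0$, it makes $U$ diverge at infinity. Since $U$ is bounded, a Carter constant exists if and only if $U$ is constant.

Suppose now that $U$ is constant and $\lambda\neq0$, so that $\Xi=c\,y$ for some number $c$ and $0<n<2$. We continue Eqs.~\eqref{m1}, \eqref{m2} and \eqref{m3} analytically through the upper half of the complex $r$ plane and let $r\to0$. This is an ordinary point of the two Legendre operators, because $\Delta(0)=q^2\neq0$, while $h^{-2}$ diverges like $r^{2n-4}$. By variation of constants, $G$, $\sigma_2$ and their first derivatives are $o(h^{-2})$. As $(3-\lambda^2)Q^2=(3-2n)q^2$, the equations then give
\begin{equation}\label{limits}
h^2G''\to-2(3-2n),\qquad h^2\sigma_2''\to\tfrac83(3-2n).
\end{equation}
The left side of Eq.~\eqref{m3} equals $[c\,q^4(2n-3)(2n-4)+o(1)]/(rh^2)$, and the right side is $o(h^{-2})$. Thus $c=0$ unless $n=3/2$. For $c=0$, Eq.~\eqref{m3} becomes
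\begin{equation}
2(r-r_2)G'-3nr_2\sigma_2'=\frac{4r(r-r_2)}{h^2}.
\end{equation}
Differentiating, multiplying by $h^2$ and using Eq.~\eqref{limits}, we get $(4-8n)(3-2n)=4(3-2n)$. Since $n\neq0$, this again requires $n=3/2$.

We conclude that, \emph{for every nonzero subextremal charge, the slowly rotating EMD black hole has a Carter constant for light if and only if $\lambda^2=0$ or $\lambda^2=3$.} For the other couplings, no plasma can restore separability at all frequencies, because its effect disappears as $\omega_0\to\infty$.

The size of the obstruction is easy to find for small charge. Set $r_1=1$. In Eqs.~\eqref{m1}, \eqref{m2} and \eqref{m3}, $n$ appears only through $nr_2$, so the coefficient of $r_2^j$ in $U$ is a polynomial in $n$ of degree at most $j$. We know that $U'=0$ for $n=0$ and $n=3/2$. The same holds at the endpoint $n=2$, where $Q=0$, $h=(r-r_2)^2$, and the equations describe the Kerr metric. Therefore $U'$ starts at order $r_2^3$, with a coefficient proportional to $2n(3-2n)(4-2n)$.

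To fix this coefficient we only need the highest power of $n$. We let $r_2\to0$ with $\zeta=2nr_2$ fixed, which gives $\Delta=r(r-1)$, $h^2=r^4e^{-\zeta/r}$, $4M=2-\zeta$ and $4Q^2=q^2(2n-3)=-\zeta$ up to sign conventions fixed by $(3-\lambda^2)Q^2=-\zeta$; explicitly,
\begin{equation}
h^2S_\perp=(4-2\zeta)r+2\zeta,\qquad h^2S_\parallel=-2\zeta-2\Delta .
\end{equation}
With $z=1/r$, substitution shows that the solutions are
\begin{align}
G&=-z^2-\zeta\left(\frac{z^2}6+\frac{2z^3}3\right)-\zeta^2\left(\frac{z^2+z^3}{18}+\frac{z^4}4\right)-\zeta^3\left(\frac{z^2+z^3}{72}+\frac{z^4}{80}+\frac{z^5}{15}\right)+O(\zeta^4),\nonumber\\
\sigma_2&=\frac{z^2}3+\frac{4\zeta z^3}9+\zeta^2\left(\frac{7z^3}{108}+\frac{5z^4}{24}\right)+O(\zeta^3),\nonumber\\
U&=-1-\frac\zeta3-\frac{\zeta^2}9-\zeta^3\left(\frac1{36}+\frac z{60}-\frac{z^2}{24}\right)+O(\zeta^4).\label{series}
\end{align}
As a check, the first three terms of $U$ coincide with $-C/a^2$ computed from Eq.~\eqref{weak}. Replacing $\zeta^3$ by $2n(3-2n)(4-2n)r_2^3$ in the nonconstant part and restoring units, we arrive at
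\begin{equation}\label{obstruction}
U(r)-U(\infty)=\frac{\lambda^2(3-\lambda^2)}{120}\,\frac{Q^6}{M^6}\left(\frac{5M^2}{r^2}-\frac Mr\right)+O(Q^8).
\end{equation}
The separable form \eqref{benenti} therefore cannot be extended to the next order in the charge.

\subsection{Contour for slow rotation}\label{sec:contour}

The contour can be found without a Carter constant. We assume that $\Pi$ and $\Pi_0$ grow at most like a power $r^s$ with $s<2$, and that $\Pi_1'$ is integrable. We also assume that $V_0=1/y-\Pi$ has a single critical point $r_c>r_1$, with
\begin{equation}
b^2\equiv V_0(r_c)>0,\qquad V_0''(r_c)>0 .
\end{equation}
The static black hole then has an unstable photon sphere, and its shadow is a disk of radius $b$.

The trapped rays form a compact, normally hyperbolic invariant set. Such a set and its unstable manifold persist under small perturbations and vary smoothly with them \cite{fenichel}. The contour consists of the rays of this manifold that reach the observer. We locate them with an integral along the unperturbed rays, in the spirit of Melnikov's method \cite{melnikov}.

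Let $\mathcal U_c=\mathcal U(r_c)$ and $\tilde K=K-a^2\mathcal U_c\sin^2\theta$, and let $r_*(L)=r_c+O(a)$ be the minimum of $V(r,L)$. The nonseparable radial force is of order $a^2$, so the trapped rays have $r=r_*(L)+O(a^2)$ and $p_r=O(a^2)$. By Eq.~\eqref{hj} they have $\tilde K=K_*(L)+O(a^3)$, where $K_*(L)=V(r_*(L),L)$. Expanding,
\begin{equation}
K_*(L)=b^2-2a\xi L+a^2(\Gamma L^2+\Lambda),
\end{equation}
with the constants
\begin{equation}\label{constants}
\xi=\frac\varpi y,\qquad \Gamma=\frac{\varpi^2}y-y-2G-\frac{2\,[(\varpi/y)']^2}{V_0''},\qquad \Lambda=-\frac{4(v_0+v_2)}y-\Pi_0
\end{equation}
evaluated at $r_c$.

Along a ray that leaves the trapped set, $\tilde K$ changes at the rate $a^2(\mathcal U-\mathcal U_c)\,d\sin^2\theta/d\tau$. To second order this can be integrated along the unperturbed ray. The integral converges, since $\mathcal U-\mathcal U_c$ decays exponentially in the past and the ray reaches infinity in a finite time $\tau$. At the observer $K=\alpha^2+\beta^2$, and an integration by parts gives
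\begin{equation}\label{edge}
\alpha^2+\beta^2=K_*(L)+a^2\mathcal U_c\sin^2\theta_{\rm o}+a^2\int_{r_c}^\infty\mathcal U'\,(\cos^2\theta-\cos^2\theta_{\rm o})\,dr+O(a^3).
\end{equation}
The unperturbed ray lies in a plane, so that
\begin{equation}
\cos\theta=\cos\theta_{\rm o}\cos\chi+\frac\beta b\sin\theta_{\rm o}\sin\chi,\qquad \chi(r)=\int_r^\infty\frac{b\,dr}{\sqrt{\Delta(V_0-b^2)}} .
\end{equation}
The integral in Eq.~\eqref{edge} thus involves only two numbers,
\begin{equation}
I_1=\int_{r_c}^\infty\mathcal U'\sin^2\chi\,dr,\qquad I_2=\int_{r_c}^\infty\mathcal U'\sin\chi\cos\chi\,dr .
\end{equation}
Substituting $L=-\alpha\sin\theta_{\rm o}$, we obtain the contour to second order in the spin:
\begin{multline}\label{contour}
\left(1-a^2\Gamma\sin^2\theta_{\rm o}\right)\alpha^2-2a\xi\sin\theta_{\rm o}\,\alpha
+\left(1-\frac{a^2I_1}{b^2}\sin^2\theta_{\rm o}\right)\beta^2-\frac{a^2I_2}b\sin2\theta_{\rm o}\,\beta\\
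=b^2+a^2\left(\Lambda+\mathcal U_c\sin^2\theta_{\rm o}-I_1\cos^2\theta_{\rm o}\right).
\end{multline}
It is an ellipse. The formula holds for every coupling, subextremal charge and inclination.

\subsection{Contour for arbitrary spin}

For the metric \eqref{weak}, the usual construction \cite{pt,be} applies to plasmas with $\omega_p^2=[f_r(r)+f_\theta(\theta)]/H$. The quantity
\begin{equation}
\hat K=p_\theta^2+\frac{L^2}{\sin^2\theta}+C\sin^2\theta+\frac{f_\theta}{\omega_0^2}
\end{equation}
is conserved, and the radial motion obeys
\begin{equation}
\hat\Delta p_r^2=\hat V-\hat K,\qquad \hat V=\frac{\mathcal A-2\mathcal BL+CL^2}{\hat\Delta}-\frac{f_r}{\omega_0^2}.
\end{equation}
Spherical orbits require $\hat K=\hat V$ and $\hat V'=0$. The second condition is quadratic in $L$, and for $J>0$ it gives
\begin{equation}\label{Lcrit}
L=\frac{\mathcal B\hat\Delta'-\mathcal B'\hat\Delta-\sqrt{(\mathcal B\hat\Delta'-\mathcal B'\hat\Delta)^2-C\hat\Delta'\left(\mathcal A\hat\Delta'-\mathcal A'\hat\Delta+\hat\Delta^2f_r'/\omega_0^2\right)}}{C\hat\Delta'} .
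\end{equation}
We have kept the root that continues the physical one of the Kerr metric, which is the only relevant root there for $f_\theta\geq0$ and $f_r\propto r^s$ with $0\leq s<2$ \cite{pt}. The contour is the curve
\begin{equation}\label{contour2}
\alpha=-\frac L{\sin\theta_{\rm o}},\qquad \beta=\pm\sqrt{\hat V(r,L)-\alpha^2-C\sin^2\theta_{\rm o}-\frac{f_\theta(\theta_{\rm o})}{\omega_0^2}},
\end{equation}
where $r$ runs over the values that make $\beta$ real. When the spherical orbits are strictly unstable and form a compact set, the persistence result \cite{fenichel} shows that the omitted terms in the metric move the contour by $O(Q^6)$. Equation \eqref{contour2} therefore gives the shadow of the EMD black hole through order $Q^4$ at any subextremal spin.

\section{Shadows and observables}\label{sec:obs}

As in Refs.~\cite{kumar,be}, we describe the shadow by its area $A$, its oblateness $D$ (the ratio of the horizontal and vertical diameters), and its centroid. The centroid now has two components, $\alpha_c$ and $\beta_c$. From Eq.~\eqref{contour}, up to terms of order $a^3$,
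\begin{align}
A&=\pi b^2+\pi a^2\left[\Lambda-I_1\cos^2\theta_{\rm o}+\left(\mathcal U_c+\xi^2+\frac{b^2\Gamma+I_1}2\right)\sin^2\theta_{\rm o}\right],\label{area}\\
D&=1+\frac{a^2}2\left(\Gamma-\frac{I_1}{b^2}\right)\sin^2\theta_{\rm o},\\
\alpha_c&=a\xi\sin\theta_{\rm o},\qquad \beta_c=\frac{a^2I_2}{2b}\sin2\theta_{\rm o}.\label{centroid}
\end{align}

The Kerr black hole in vacuum provides a check. With $M=1$ we have $G=-1/r^2$, $v_0+v_2=-(r+1)/2r^2$ and $U=-1$. At $r_c=3$ this gives $b^2=27$, $\xi=2$, $\Gamma=-1/9$ and $\Lambda=24$, while the total mass is $1+a^2/2$. Rescaling to unit total mass, we get $A/\pi=27-3a^2+\frac32a^2\sin^2\theta_{\rm o}$, $\alpha_c=2a\sin\theta_{\rm o}$ and $D=1-a^2\sin^2\theta_{\rm o}/18$. These agree with the expansion of the Kerr shadow \cite{bardeen,tsupko}.

For arbitrary spin, and fixed $M$, $J$, $f_r$ and $f_\theta$, the observables inherit the linear dependence on $\lambda^2$ of Eq.~\eqref{interp}. For example,
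\begin{equation}
A=\left(1-\frac{\lambda^2}3\right)A_{\rm KN}+\frac{\lambda^2}3A_{\rm KK}+O(Q^6),
\end{equation}
and the same holds for $D$ and $\alpha_c$.

We next compare with the Newman-Janis metric at the same $M$, $J$ and $Q$. The two metrics have the same static limit, and so the same $r_c$ and $b$. To first order in the spin the Newman-Janis displacement is $\alpha_c^{\rm NJ}=(J/M)\sin\theta_{\rm o}\,(1-f)/f$, evaluated at $r_c$. Therefore, in any of the plasmas of Sec.~\ref{sec:contour},
\begin{equation}\label{ratio}
\frac{\alpha_c}{\alpha_c^{\rm NJ}}=\frac{3M}{2M+m}\,\frac{h\varpi}{1-f}\bigg|_{r_c}.
\end{equation}
In vacuum and for small charge, Eq.~\eqref{weak} shows that this ratio is $1+\lambda^2Q^4/36M^4+O(Q^6)$.

The discrepancy is much larger near extremality. In vacuum, $r_c$ is the larger root of $W=2r$, and for $\lambda\geq1$ it approaches $r_1$ as $r_2\to r_1$. In this limit $f(r_c)\to0$ and $W(r_c)\to2r_1$, so that
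\begin{equation}
\frac{\alpha_c}{\alpha_c^{\rm NJ}}\sim\frac{6\epsilon}{(1+2\epsilon)(2n-1)}\left(\frac{r_c-r_2}{r_1}\right)^{1-n}.
\end{equation}
For the string coupling $\lambda=1$ the ratio tends to $3/2$, and for $\lambda>1$ it diverges. Here the limit $a\to0$ is taken first.

Finally, we evaluate the vertical displacement, which vanishes for the separable contours of Ref.~\cite{be}. In vacuum and to leading order in the charge, we can use Eq.~\eqref{obstruction} along the critical Schwarzschild ray. The variable $s=M/r$ then obeys $s_{\chi\chi}+s=3s^2$, with $s(0)=0$ and $s_\chi(0)=1/\sqrt{27}$. The solution is
\begin{equation}
s=\frac13-\frac12\operatorname{sech}^2\frac{\chi+\chi_0}2=\frac13-2\sum_{j\geq1}(-1)^{j-1}j\,e^{-j(\chi+\chi_0)},\qquad e^{-\chi_0}=2-\sqrt3 .
\end{equation}
An integration by parts gives $I_2=\int_0^\infty[U-U(r_c)]\cos2\chi\,d\chi$. Using $5s^2-s=(5s_{\chi\chi}+2s)/3$ and integrating term by term, we find
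\begin{equation}\label{betac}
\beta_c=\frac{\mathcal C\,\lambda^2(3-\lambda^2)}{720\sqrt3}\,\frac{a^2Q^6}{M^7}\sin2\theta_{\rm o}+O(a^2Q^8,a^3),
\end{equation}
where
\begin{equation}
\mathcal C=12\sum_{j\geq1}\frac{(-1)^{j-1}j^2(2-\sqrt3)^j}{j^2+4}-\frac5{9\sqrt3}\approx0.013 .
\end{equation}
The series alternates with decreasing terms, and its first six terms already show that $\mathcal C>0$. For an oblique observer, the shadow of a weakly charged, slowly rotating hole is thus shifted towards the nearer pole when $0<\lambda<\sqrt3$, and away from it when $\lambda>\sqrt3$.

\section{Discussion}\label{sec:disc}

We have obtained the shadows in a plasma of rotating black holes that satisfy the EMD field equations with an arbitrary coupling. The main results are the metrics \eqref{sol}--\eqref{mono} and \eqref{weak}, and the contours \eqref{contour} and \eqref{contour2}. The first contour is exact in the charge, and it allows the radial accretion profile that had to be modified in Ref.~\cite{be} to achieve separability. The second one is exact in the spin.

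These results also determine how far the Newman-Janis description can be trusted. It is correct through order $Q^2$, but the metric does not depend on the coupling at that order. The coupling first enters at order $Q^4$, and there the rotating part of the Newman-Janis metric is already incorrect. A different separable metric repairs this order. Beyond it, the true black holes have no Carter constant unless $\lambda^2=0$ or $3$. In particular, no family of exact solutions that depends smoothly on the spin can have the form \eqref{benenti} for the other couplings.

Our solutions are perturbative. We have not proved the convergence of either expansion, and the one in the spin is not uniform as $r_2\to r_1$. Black holes with both large spin and large charge still require the numerical solutions of Ref.~\cite{herdeiro}, for which our formulas provide tests. We have also neglected emission, absorption and magnetization in the plasma. The vertical shift \eqref{betac} is far too small to be observed, and a nonseparable plasma can also produce such a shift through $\Pi_1$. Its smallness does show that, at low spin and charge, separable models remain accurate as long as the correct metric functions are used.

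\end{document}

**Correction to Sec. 3.1.** In the sentence introducing the limit $r_2\to0$ at fixed $\zeta$, the clause about $Q^2$ should read $4Q^2=q^2(4-2n)\to-\zeta$ and $(3-\lambda^2)Q^2=q^2(3-2n)\to-\zeta$. The displayed sources and all later formulas use these values.
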